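# Dynamic Geodesic Distances amid Fat Obstacles with Polylogarithmic Updates

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider shortest paths amid $n$ disjoint fat convex obstacles in $\mathbb R^d$, for any fixed $d\ge2$, and ask how quickly their lengths can be approximated when obstacles appear and disappear. The obstacles may have arbitrary sizes, and one of them may border on all the others. We prove that polylogarithmic time per operation suffices. We first solve the problem for one pair of points in a static scene, and then apply the same subroutine recursively to handle updates.

For constant fatness and any $0<\varepsilon\le1$, we obtain the following deterministic, worst-case bounds.

- The geodesic distance between two points can be $(1+\varepsilon)$-approximated in $O(\varepsilon^{-5d}\,n\log^2(n/\varepsilon))$ time (Section 3). The previous bounds we know in $\mathbb R^3$ are at least quadratic in the number of obstacles.
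- A data structure of size $n(\varepsilon^{-1}\log n)^{O(d)}$ answers $(1+\varepsilon)$-approximate distance queries between arbitrary points in $O(\log n+\varepsilon^{-3d})$ time. It supports insertions and deletions of obstacles in $(\varepsilon^{-1}\log n)^{O(d)}$ time (Section 4).
- Both results also hold for regions that may be crossed at a higher cost, and neither depends on the spread of the input.

## 1 Introduction

Finding a shortest route around obstacles is one of the oldest problems in computational geometry. In a static polygonal domain in the plane, one shortest path can be computed in $O(n\log n)$ time [16], and approximate distances between arbitrary query points can be reported from a structure of near-linear size [22, 18]. Much less is known when the domain changes. Goodrich and Tamassia [13] support shortest path queries in a dynamic connected planar subdivision, and de Berg and Staals [6] support nearest neighbor queries in a dynamic simple polygon. Neither setting has free-standing obstacles. Van der Laan et al. [18] allow such obstacles and a changing set of sites, but the obstacles are fixed.

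In three dimensions even the static problem is NP-hard [9]. Papadimitriou [21] gave an approximation scheme for polyhedral obstacles, and Clarkson [12] gave one that takes roughly quadratic time. Har-Peled [14] builds a structure of at least quadratic size for queries from one fixed source. For convex polytopes, the running time of Agarwal et al. [2] is linear in the number of vertices but roughly quartic in the number of obstacles.

Obstacles that are convex, fat and disjoint form a natural tractable class. Chew et al. [11] proved that they lengthen distances by at most a constant factor. Kisfaludi-Bak and Theocharous [17] showed that if any one of the three conditions is dropped, obstacles in $\mathbb R^3$ can approximately realize every finite metric. Yet no faster approximation scheme seems to be known for this class: the algorithm in [17] obtains its distances from the general method of [14]. Dynamic oracles for doubling metrics [5] do not help either. They assume that the distance between two points is known and never changes, whereas inserting one obstacle can change almost all distances.

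In this paper we show that, for this class, the static problem takes near-linear time and the dynamic problem takes polylogarithmic time. To our knowledge, these are the first near-linear bound and the first sublinear update bound for any $d\ge3$.

### 1.1 Problem description

Fix constants $d\ge2$ and $\beta\ge1$. We write $B(z,r)$ for an open ball and $|xy|$ for Euclidean distance. A *body* is an open convex set $K\subset\mathbb R^d$ with a given *center* $c_K$ and *radius* $r_K$ such that
$$B(c_K,\rho_K)\subseteq K\subseteq B(c_K,r_K),\qquad\text{where }\rho_K=r_K/\beta .$$
We access $K$ only through $c_K$, $r_K$ and a constant-time membership test. A *scene* is a finite set of pairwise disjoint bodies; their boundaries may touch. The *geodesic distance* between two points outside the bodies is the infimum of the lengths of the curves that join them and avoid all bodies.

**Problem 1.1.** Store a scene of $n$ bodies so as to support:

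- *queries:* given points $x,y$ at geodesic distance $D$, return a number in $[D,(1+\varepsilon)D]$;
- *updates:* delete a body, or insert a body that is disjoint from the present ones.

Each operation should take time polylogarithmic in $n$, regardless of the sizes and positions of the bodies.

Queries return lengths and not paths. The model of computation is given in Appendix A.

### 1.2 Applications

**Replanning.** A planner in a changing environment must often compare the travel costs of many candidate destinations. With our structure, moving an obstacle costs one deletion and one insertion, however large the obstacle is and however far it moves. The destinations may change too: Appendix B gives approximate geodesic nearest neighbor queries with both sites and obstacles dynamic.

**Weighted regions.** Some regions are slow to cross but not impassable. Bose et al. [8] study shortest paths amid disjoint weighted disks in the plane. Our results cover weighted bodies in any dimension, provided the weights lie between the background weight and a constant multiple of it.

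### 1.3 Solution outline

At each scale we store approximate distances between nearby grid points, and we compute them from the distances at a finer scale. Each step loses a factor of about $1+\varepsilon/\log n$. This way of spending the error is familiar from Arora's portals [3]. Bhore et al. [7] maintain distance estimates scale by scale for dynamic light spanners, in time polylogarithmic in the spread.

The main difficulty is that a large obstacle can pass close to linearly many small ones. Inserting it changes the short distances near all of them by a constant factor, and we cannot afford to record this. We therefore let each table *ignore* the obstacles that are much larger than its scale. A large obstacle is accounted for only when many short hops are chained together, and then only by charging for the hops deep inside it. A chain can cheat by running just below the surface of the obstacle, for an arbitrarily long time. We prove that its total gain is only proportional to the length of *one* hop (Lemma 2.3).

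The same lemma lets us ignore obstacles far below the scale of a query. As a result, each obstacle appears in only logarithmically many tables. The large obstacles relevant to a query are found by point location.

## 2 Tools

### 2.1 Preliminaries

We often use the following consequence of convexity. For $z\in K$ and $0<t\le1$,
$$B\big(z+t(c_K-z),\,t\rho_K\big)\subseteq K. \tag{1}$$
We also use the classical fact that the nearest-point projection onto a closed convex set is $1$-Lipschitz; see [1] for its use in approximating shortest paths on a convex polytope.

**Weights.** It is convenient to define distances on all of $\mathbb R^d$. Fix a constant $\lambda\ge1$ and give every body a weight $w_K\in[1,\lambda]$. For a scene $S$, let $w_S(z)=w_K$ if $z\in K\in S$, and $w_S(z)=1$ otherwise. The boundary of a body meets no body, so it has weight $1$.

The *cost* of a rectifiable curve is the integral of $w_S$ with respect to arc length. Let $D_S(x,y)$ be the infimum of the costs of curves from $x$ to $y$. Then $D_S$ is a metric, it can only grow when bodies are added, and
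$$|xy|\le D_S(x,y)\le\lambda|xy| .$$
In particular we have *locality*: $D_S(x,y)$ depends only on the bodies that meet $B(x,2\lambda|xy|)$. Constants hidden in $O(\cdot)$ depend only on $d,\beta,\lambda$.

Obstacles are a special case of weighted bodies. This is essentially the detour bound of Chew et al. [11], and we include a proof.

**Lemma 2.1.** *If all weights equal $\lambda=4\beta^2$, and $x,y$ lie outside all bodies, then $D_S(x,y)$ is their geodesic distance.*

**Proof.** We first show that any $p,q\in\partial K$ are joined on $\partial K$ by a curve of length at most $\lambda|pq|$. Put $c_K$ at the origin and let $g(z)=\inf\{t>0:z\in tK\}$. This function is $(1/\rho_K)$-Lipschitz, and $g(u)\ge1/r_K$ for unit vectors $u$. Hence $u\mapsto u/g(u)$ maps the unit sphere onto $\partial K$ with Lipschitz constant at most $r_K+r_K^2/\rho_K=r_K(1+\beta)$.

Projecting $p$ and $q$ onto the closed inner ball shows that $p/|p|$ and $q/|q|$ are at distance at most $|pq|/\rho_K$. The image of a shortest great-circle arc between them has length at most $\frac\pi2\beta(1+\beta)|pq|\le\lambda|pq|$.

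Now parametrize any curve from $x$ to $y$ by cost. A maximal open interval spent inside a body has duration at least $\lambda$ times the distance between its two end points. We replace the curve on every such interval by a boundary curve of speed at most $1$. The result is $1$-Lipschitz and avoids all bodies, so its length is at most the original cost. Conversely, the cost of a curve that avoids all bodies is its length. ∎

From now on we work with arbitrary weights in $[1,\lambda]$.

**Accuracy.** An estimate $\Delta$ of $D$ is *$\alpha$-accurate* if $e^{-\alpha}D\le\Delta\le e^{\alpha}D$. If $\Delta$ is $(\varepsilon/8)$-accurate, then $(1+\varepsilon/2)\Delta\in[D,(1+\varepsilon)D]$. So it suffices to compute $(\varepsilon/8)$-accurate estimates.

**Packing.** Only few large bodies come near a given point, and they can be found by probing.

**Lemma 2.2.** *Let $a\ge1$ be a constant. Given $x$ and $R>0$, we can list $O(1)$ points such that every body of radius at least $R$ that meets $B(x,aR)$ contains one of them. In particular, a scene has $O(1)$ such bodies.*

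**Proof.** Let $z\in K\cap B(x,aR)$. By (1) with $t=R/r_K$, the body $K$ contains a ball of radius $R/\beta$ whose center is within distance $R$ of $z$. So the points of the grid $\frac{R}{\beta\sqrt d}\mathbb Z^d$ in $B(x,(a+2)R)$ suffice. ∎

### 2.2 New Tools

**Eroding a body.** For $\eta>0$, let $K^\eta=\{z:B(z,\eta)\subseteq K\}$. Replacing $K$ by $K^\eta$ saves a curve only $O(\eta)$, no matter how large $K$ is or what lies next to it.

**Lemma 2.3.** *Let a scene be the disjoint union of $S$ and $L$. Let $w^-$ be equal to $w_{S\cup L}$, except that $w^-=1$ on $K\setminus K^\eta$ for every $K\in L$. Let $\operatorname{cost}^-$ denote cost with respect to $w^-$. If a curve $\gamma$ from $x$ to $y$ meets at most $m$ bodies of $L$, then*
$$D_{S\cup L}(x,y)\le\operatorname{cost}^-(\gamma)+8\lambda\beta m\eta .$$

**Proof.** Write $D=D_{S\cup L}$ and $w=w_{S\cup L}$. We first show that if a curve $\gamma'$ has both end points $p,q$ in the closure $\overline K$ of some $K\in L$, then
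$$D(p,q)\le\operatorname{cost}^-(\gamma')+8\lambda\beta\eta. \tag{2}$$
We have $D(p,q)\le2\lambda r_K$. Thus (2) holds if $\eta\ge\rho_K/2$ or if $\operatorname{cost}^-(\gamma')\ge2\lambda r_K$. Assume that neither is the case.

Put $c_K$ at the origin and let $\mu=1/(1-\eta/\rho_K)\le1+2\eta/\rho_K$. Define $\Phi(z)=\pi(\mu z)$, where $\pi$ is the nearest-point projection onto $\overline K$. The map $\Phi$ is $\mu$-Lipschitz. It also satisfies $w(\Phi(z))\le w^-(z)$ for every $z$:

- If $\mu z\in K$, then $z\in K^\eta$ by (1) with $t=\eta/\rho_K$, so both weights equal $w_K$.
- Otherwise $\Phi(z)\in\partial K$, where the weight is $1$.

Hence the $w$-cost of $\Phi\circ\gamma'$ is at most
$$\mu\operatorname{cost}^-(\gamma')\le\operatorname{cost}^-(\gamma')+\frac{2\eta}{\rho_K}\cdot2\lambda r_K=\operatorname{cost}^-(\gamma')+4\lambda\beta\eta .$$
Since $\pi(p)=p$, we have $|\Phi(p)-p|\le(\mu-1)r_K\le2\beta\eta$, and likewise for $q$. Joining $p$ and $q$ to their images costs at most $4\lambda\beta\eta$ in total. This proves (2).

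We now use induction on $m$. If $\gamma$ meets no body of $L$, its two costs agree. Otherwise, among the bodies of $L$ that $\gamma$ meets, let $K$ be one whose closure is reached first. Let $p$ and $q$ be the first and last points of $\gamma$ in $\overline K$. Before $p$, the weights $w$ and $w^-$ agree on $\gamma$. Between $p$ and $q$ we apply (2). The part after $q$ is either a single point or meets at most $m-1$ bodies of $L$, and we apply the induction hypothesis to it. ∎

If $r_K<\eta$, then $K^\eta$ is empty, so we obtain the following.

**Corollary 2.4.** *Removing $m$ bodies of radius less than $\eta$ decreases any distance by at most $8\lambda\beta m\eta$.*

**Point location.** Löffler, Simons and Strash [19] locate a point among disjoint fat regions in the plane by letting each region mark quadtree cells of its own scale. Marks are classified by direction, and a query inspects only the lowest marked ancestor in each class. We need a version for $\mathbb R^d$ that uses only membership tests. A *cell of level $j$* is a half-open cube of the grid $2^j\mathbb Z^d$.

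**Lemma 2.5.** *A scene of $n$ bodies can be stored in $O(n)$ space so that insertions, deletions, and finding the body that contains a given point each take $O(\log n)$ time.*

**Proof.** Partition the unit sphere into $O(1)$ classes of diameter at most $1/(4\beta)$, and fix an integer $\nu$ with $2^\nu\ge8\beta$. Let $j(K)$ be the largest level whose cells have diameter at most $\rho_K/(16\beta)$. The body $K$ marks the $O(1)$ cells of level $j(K)$ that meet $B(c_K,r_K)$. The *color* of a mark consists of $j(K)\bmod\nu$ and the class of the direction from the center of the cell to $c_K$. (If these two points coincide, the class is arbitrary.) By Lemma 2.2, each cell has $O(1)$ marks.

Let $q\in K$. Then $K$ marks the cell $C$ of level $j(K)$ containing $q$, say with color $\chi$. We claim that no smaller cell $C'\ni q$ has a mark of color $\chi$. Suppose that $K'$ made such a mark. Then $j(K')\le j(K)-\nu$, so $r_{K'}\le2^{1-\nu}r_K\le\rho_K/4$, and therefore
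$$|qc_{K'}|\le2r_{K'}\le\rho_K/2 .$$
Since $c_{K'}\notin K$, it follows that $|qc_K|\ge\rho_K/2\ge|qc_{K'}|$. Since $q\notin K'$, we also have $|qc_{K'}|\ge\rho_{K'}$.

For nonzero vectors $a,a'$ we have $\big|a/|a|-a'/|a'|\big|\le2|a-a'|/|a|$. The center of $C$ is within $\rho_K/(32\beta)$ of $q$. So the directions to $c_K$ from $q$ and from that center differ by at most $1/(8\beta)$. The same holds for $K'$ and $C'$. Hence the directions from $q$ to $c_K$ and to $c_{K'}$ differ by at most $1/(2\beta)$.

Let $t=|qc_{K'}|/|qc_K|\in(0,1]$. The distance from $c_{K'}$ to $q+t(c_K-q)$ is at most $t|qc_K|/(2\beta)<t\rho_K$. By (1), $c_{K'}\in K$, a contradiction. This proves the claim.

It therefore suffices to find, for each color, the smallest marked cell containing $q$, and to test the bodies that mark it. In Z-order, cells are nested or disjoint intervals. For each color we keep the marked cells in a balanced search tree, sorted by left end point, with larger cells first in case of ties. Each node stores the largest right end point in its subtree. The desired cell is the last one in this order that starts at or before $q$ and ends after $q$. This search and the updates take $O(\log n)$ time. ∎

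**Adding large bodies.** For $h>0$ and a positive integer $M$, an *$(h,M)$-hop* is an ordered pair $(u,v)$ of points of the grid $(h/M)\mathbb Z^d$ with $h\le|uv|\le3h$. We call $u$ its *tail*. The next lemma turns short distances among small bodies into long distances among small and large bodies together.

**Lemma 2.6.** *There are constants $\kappa$ and $M_0$ with the following property. Let $M\ge M_0$ and $R=Mh$. Let a scene be the disjoint union of $S$ and $L$, where every body of $L$ has radius at least $R$. Let $R\le|xy|\le3R$. Suppose we are given*

- *a list of $O(1)$ bodies of $L$ that includes all those meeting $B(x,4\lambda R)$, and*
- *constant-time access to an $\alpha$-accurate estimate $\tau(u,v)$ of $D_S(u,v)$ for every $(h,M)$-hop with tail in this ball.*

*Then a $(\alpha+\kappa/M)$-accurate estimate of $D_{S\cup L}(x,y)$ can be computed in $O(M^{3d})$ time. For the same $x$, each further point $y$ takes $O(M^{2d})$ time.*

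**Proof.** Write $D=D_{S\cup L}$, and take $M_0\ge2\sqrt d$. Let $V$ be the set of points of $(h/M)\mathbb Z^d$ in $B(x,4\lambda R)$. A point $u\in V$ is *deep* in $K\in L$ if all corners of the cube $Q_u=u+[-3h,3h]^d$ lie in $K$. In that case $Q_u\subset K$.

We build a directed graph on $V$, with an additional source $x$ and sink $y$. Every hop $(u,v)$ within $V$ is an arc, of weight
$$\omega(u,v)=\begin{cases}w_K|uv|&\text{if $u$ is deep in some $K\in L$,}\\ \tau(u,v)&\text{otherwise.}\end{cases}$$
For each $u\in V$ we add *terminal* arcs $(x,u)$ and $(u,y)$ of weights $\lambda|xu|$ and $\lambda|uy|$. We return the distance $\Delta$ from $x$ to $y$ in this graph. There are $O(M^{2d})$ vertices and $O(M^{3d})$ arcs, so Dijkstra's algorithm with Fibonacci heaps takes $O(M^{3d})$ time. Only the arcs into $y$ depend on $y$.

*Upper bound.* Every hop satisfies $\omega(u,v)\le e^\alpha D(u,v)$. If $u$ is not deep, this follows from $D_S\le D$. If $u$ is deep in $K$, every curve from $u$ to $v$ starts with a piece of length at least $|uv|$ inside $K$, so $D(u,v)\ge w_K|uv|$.

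Take a curve from $x$ to $y$ of cost at most $D(x,y)+h$. Set $p_0=x$, and let $p_{j+1}$ be the first point after $p_j$ on the curve at distance $2h$ from $p_j$. Let $p_m$ be the last point so defined. Then $|p_my|<2h$ and $m\le(D(x,y)+h)/(2h)$.

Let $u_j$ be a grid point within $\sigma=\sqrt d\,h/M\le h/2$ of $p_j$. Each $(u_j,u_{j+1})$ is a hop. Each $u_j$ lies in $V$, because $|xu_j|\le3\lambda R+2h<4\lambda R$. The path $x,u_0,\dots,u_m,y$ shows that
$$\begin{aligned}\Delta&\le\lambda\sigma+e^\alpha\sum_{j<m}\big(D(p_j,p_{j+1})+2\lambda\sigma\big)+\lambda(\sigma+2h)\\&\le e^\alpha\Big(\big(D(x,y)+h\big)\big(1+\lambda\sqrt d/M\big)+3\lambda h\Big).\end{aligned}$$
Since $h\le D(x,y)/M$, this is $e^\alpha(1+O(1/M))D(x,y)$.

*Lower bound.* Define $w^-$ as in Lemma 2.3, with $\eta=(4\lambda+3\sqrt d)h$. We turn a shortest path in the graph into a curve, one arc at a time. For a terminal arc, or a hop with a deep tail, we use the straight segment. Its $w^-$-cost is at most the weight of the arc.

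For any other hop $(u,v)$, we use a curve whose $w_S$-cost is arbitrarily close to $D_S(u,v)\le3\lambda h$. This curve stays in $B(u,4\lambda h)$. For every $K\in L$, some corner of $Q_u$ is outside $K$, and this corner is at distance less than $\eta$ from every point of the curve. So the curve avoids every $K^\eta$, and $w^-=w_S$ along it. Its $w^-$-cost is thus arbitrarily close to $D_S(u,v)\le e^\alpha\omega(u,v)$.

The concatenated curve stays in $B(x,8\lambda R)$, so it meets $O(1)$ bodies of $L$ by Lemma 2.2. Lemma 2.3 now gives
$$D(x,y)\le e^\alpha\Delta+O(h)\le e^\alpha\Delta+O(1/M)\,D(x,y).$$
The two bounds prove the lemma for sufficiently large $\kappa$ and $M_0$. ∎

In all our applications, $L$ consists of the bodies of the current scene whose radii lie in some interval. By Lemmas 2.2 and 2.5, we can then obtain the required list in $O(\log n)$ time.

## 3 Static Case

We begin with a single pair $x\ne y$ in a fixed scene. Here Lemma 2.6 is needed only with $S=\emptyset$, because we can refine space until all nearby bodies are large.

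Scale the input so that $|xy|=1$, and let $M=\Theta(1/\varepsilon)$ be a sufficiently large integer. Discard all bodies of radius less than $\eta=1/(8\lambda\beta nM)$. By Corollary 2.4, this changes the answer by at most $1/M$. Let $D$ be the metric of the remaining scene, and store this scene as in Lemma 2.5.

### 3.1 Definition of the graph

We measure the local scale by
$$f(z)=\min\Big\{1,\ \min_K\sqrt{|zc_K|^2+r_K^2}\Big\}.$$
This function is $1$-Lipschitz and takes values in $[\eta,1]$. The inner minimum is the distance from $(z,0)$ to the nearest of the points $(c_K,r_K)\in\mathbb R^{d+1}$. Arya et al. [4] approximate nearest neighbor distances within a factor $2$ in $O(\log n)$ time, after $O(n\log n)$ preprocessing. This gives us values $\tilde f(z)\in[f(z),2f(z)]$.

**Claim 3.1.** *If $0<|uv|\le f(u)/(4\lambda)$, then a $(\kappa/M)$-accurate estimate of $D(u,v)$ can be computed in $O(\log n+M^{3d})$ time.*

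**Proof.** By locality, only bodies $K$ that meet $B(u,f(u)/2)$ matter. For these, $f(u)\le|uc_K|+r_K\le2r_K+f(u)/2$, so $r_K\ge f(u)/4\ge|uv|$. Apply Lemma 2.6 with $h=|uv|/M$, $S=\emptyset$, $L=\{K:r_K\ge|uv|\}$, and $\tau$ the Euclidean distance. ∎

Build a quadtree on the cube of side $4\lambda$ centered at $x$. A cube with center $z$ is split whenever its diameter exceeds $\tilde f(z)/M$.

If a cube of diameter $\delta$ is split, then $\delta>\eta/M$. Moreover, either $\delta>1/M$ or its center is within $M\delta$ of some $c_K$. So the tree has depth $O(\log(nM))$ and $O(nM^d)$ nodes per level. The splitting rule and the Lipschitz property imply that a leaf containing a point $p$ has diameter $\Theta(f(p)/M)$, and that its center is within $2f(p)/M$ of $p$.

The vertices of our graph are $x$, $y$ and the centers of the leaves. There is an arc $(u,v)$ whenever $0<|uv|\le\tilde f(u)/(8\lambda)$, and its weight is the estimate from Claim 3.1. Within this distance of $u$ we have $f=\Theta(f(u))$. Hence $u$ has $O(M^d)$ outgoing arcs, which a top-down search finds in $O(\log(nM)+M^d)$ time.

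### 3.2 Computing the distance

**Lemma 3.2.** *The distance from $x$ to $y$ in the graph is an $O(1/M)$-accurate estimate of $D(x,y)$.*

**Proof.** The lower bound follows from Claim 3.1 and the triangle inequality.

For the upper bound, take a curve from $x$ to $y$ of cost at most $D(x,y)+1/M$. It stays in the root cube. Set $p_0=x$, and let $p_{j+1}$ be the first point after $p_j$ on the curve at distance $f(p_j)/(32\lambda)$ from $p_j$. Let $p_m$ be the last point so defined, and put $p_{m+1}=y$. Let $u_0=x$ and $u_{m+1}=y$. For $1\le j\le m$, let $u_j$ be the center of a leaf containing $p_j$.

For $M\ge192\lambda$ we have
$$|u_ju_{j+1}|\le\frac{f(p_j)}{32\lambda}+\frac{6f(p_j)}M\le\frac{f(p_j)}{16\lambda}\le\frac{f(u_j)}{8\lambda}.$$
So consecutive points $u_j$ either coincide or are joined by an arc. Also, $\sum_{j<m}f(p_j)$ is at most $32\lambda$ times the length of the curve, and $f(p_m)\le1$. Therefore
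$$\sum_{j\le m}D(u_j,u_{j+1})\le D(x,y)+\frac1M+\frac{4\lambda}M\sum_{j\le m}f(p_j)=(1+O(1/M))\,D(x,y).$$
Claim 3.1 completes the proof. ∎

The graph has $O(M^{2d}n\log(nM))$ arcs. Computing their weights and running Dijkstra's algorithm gives our first result.

**Theorem 3.3.** *In a scene of $n$ bodies in $\mathbb R^d$, the distance between two points can be $(1+\varepsilon)$-approximated in $O(\varepsilon^{-5d}\,n\log^2(n/\varepsilon))$ time. This holds both for obstacles and for weights in $[1,\lambda]$.*

## 4 Dynamic Case

The graph of Section 3 cannot be maintained cheaply, since one large body may affect almost all of its arcs. We now store distances that are unaffected by much larger bodies. Until the end of this section, $n\ge2$ is a known upper bound on the size of the scene.

### 4.1 Definition of the data structure

We use three parameters:

- $M$ is the least power of two with $M\ge\max\{M_0,\,2\lambda,\,8(2\kappa+1)/\varepsilon\}$;
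- $W=\lceil\log_2(8\lambda\beta n/\varepsilon)\rceil$;
- $\Lambda=2^k$ is the least power of two with $\Lambda\ge3WM$.

Thus $\Lambda=\Theta(\varepsilon^{-1}\log(n/\varepsilon))$ and $k=O(W)$. The whole scene is stored in the structure of Lemma 2.5.

**Layers.** A *layer* is a pair of integers $(b,i)$, where $b$ is a multiple of $W$ and $i<b+2W$. Its scene is
$$S_{b,i}=\{K:\ 2^b\le r_K<\Lambda2^i\},$$
which is empty when $i\le b-k$. The layer has a table $T_{b,i}$ with one entry for every $(2^i,\Lambda)$-hop. We maintain the following invariant.

> Every entry $T_{b,i}(u,v)$ is an $\alpha_{b,i}$-accurate estimate of $D_{S_{b,i}}(u,v)$, where $\alpha_{b,i}=\dfrac\kappa\Lambda\max\Big\{0,\Big\lceil\dfrac{i-b+k}k\Big\rceil\Big\}$.

For $i>b-k$ we have $\alpha_{b,i}=\alpha_{b,i-k}+\kappa/\Lambda$. In every layer, $\alpha_{b,i}\le3W\kappa/\Lambda\le\kappa/M$.

**Blocks.** The tables are infinite, but almost all entries are trivial. The *blocks* of layer $(b,i)$ are the cells of side $\Lambda2^i$. A hop belongs to the block containing its tail. A body $K\in S_{b,i}$ *touches* the $5^d$ blocks of the $5\times\dots\times5$ array whose middle block contains $c_K$.

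**Claim 4.1.** *If $K$ does not touch a block $C$ of layer $(b,i)$, then inserting or deleting $K$ does not change $D_{S_{b,i}}(u,v)$ for any hop in $C$. If no body touches $C$, then $D_{S_{b,i}}(u,v)=|uv|$ for all hops in $C$.*

**Proof.** Bodies outside $S_{b,i}$ play no role. If $K\in S_{b,i}$ does not touch $C$, then $c_K$ is at distance at least $2\Lambda2^i$ from $C$. So $K$ is at distance at least $\Lambda2^i\ge6\lambda2^i\ge2\lambda|uv|$ from $u$. Both statements follow from locality. ∎

We store a block only if some body touches it. A stored block holds the number of bodies touching it, and an array with the entries of its $O(\Lambda^{3d})$ hops. For all other blocks we define $T_{b,i}(u,v)=|uv|$, which satisfies the invariant by Claim 4.1. The stored blocks are kept in a balanced search tree, keyed by layer and position.

**Lemma 4.2.** *Every body touches $O(W)$ blocks over all layers.*

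**Proof.** If $K\in S_{b,i}$, then
$$\log_2r_K-2W-k<b\le\log_2r_K\qquad\text{and}\qquad\log_2r_K-k<i<b+2W .$$
As $k=O(W)$, this leaves $O(1)$ values of $b$, and $O(W)$ values of $i$ for each. ∎

The structure therefore has size $O(nW\Lambda^{3d})$, and a block can be found in $O(\log(nW))$ time.

### 4.2 Handling queries

Given $x\ne y$, choose $h=2^i$ with $Mh\le|xy|<2Mh$. Choose the multiple $b$ of $W$ with $b+W\le i<b+2W$. We split the scene into three parts:

- the *tiny* bodies, with $r_K<2^b$;
- the bodies of $S=S_{b,i}$;
- the *large* bodies, $L=\{K:r_K\ge\Lambda h\}$.

Since $M$ divides $\Lambda$, every $(h,M)$-hop is also a $(2^i,\Lambda)$-hop. So we can apply Lemma 2.6 to $S$ and $L$ with $\tau=T_{b,i}$. The result is a $(2\kappa/M)$-accurate estimate of $D_{S\cup L}(x,y)$.

The tiny bodies have radius less than $2^{-W}h$. By Corollary 2.4, they increase the distance by at most
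$$8\lambda\beta n\,2^{-W}h\le h\le D_{S\cup L}(x,y)/M .$$
Hence the estimate is $((2\kappa+1)/M)$-accurate for the whole scene, and $(2\kappa+1)/M\le\varepsilon/8$.

The ball $B(x,4\lambda Mh)$ meets $O(1)$ blocks of the layer. Once these are found, every entry we need is available in constant time. The relevant large bodies are found by $O(1)$ point location queries. The total time is $O(\log(nW)+M^{3d})=O(\log n+\varepsilon^{-3d})$.

### 4.3 Handling updates

**Computing a block.** We first show how to fill one block from a finer layer.

**Lemma 4.3.** *Let $i>b-k$, and suppose the invariant holds for layer $(b,i-k)$. Then entries satisfying the invariant can be computed for all hops of any one block of layer $(b,i)$ in $O(\Lambda^{5d})$ time.*

**Proof.** Apply Lemma 2.6 with $\Lambda$ in the role of $M$ and with $h=2^{i-k}$, so that $R=2^i$. Take
$$S=S_{b,i-k},\qquad L=S_{b,i}\setminus S_{b,i-k},\qquad\tau=T_{b,i-k}.$$
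Every body of $L$ has radius at least $\Lambda2^{i-k}=R$, and every hop $(x,y)$ of the block satisfies $R\le|xy|\le3R$. The resulting estimates have accuracy $\alpha_{b,i-k}+\kappa/\Lambda=\alpha_{b,i}$.

The block contains $\Lambda^{2d}$ tails $x$, each with $O(\Lambda^d)$ hops. For one tail we find $O(1)$ blocks of layer $(b,i-k)$ and $O(1)$ bodies of $L$, in $O(\log(nW))=O(\Lambda)$ time. Lemma 2.6 then handles all its hops in $O(\Lambda^{3d})$ time. ∎

**Inserting and deleting.** To insert or delete a body $K$, we first update the point location structure. We then visit the blocks touched by $K$ in order of increasing $i$, and adjust their counters, creating blocks as needed. If a counter drops to zero, we remove the block. Otherwise we recompute the block by Lemma 4.3.

The invariant is restored by induction on $i$. Layers with $i\le b-k$ have no stored blocks and are exact. When we process layer $(b,i)$, layer $(b,i-k)$ is already correct for the new scene, so the recomputed blocks are correct. By Claim 4.1, the removed blocks and the blocks not touched by $K$ are correct as well. By Lemma 4.2, the update takes $O(W\Lambda^{5d})$ time.

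**Unknown size.** The need to know $n$ is removed by standard global rebuilding [20]. A phase that starts with $n_0$ bodies lasts $\lceil n_0/4\rceil$ updates. During the phase we fill a second structure with bound $4n_0+4$, copying $O(1)$ bodies per update and applying the updates to it as well. It takes over when the phase ends, and the old structure is dismantled at the same rate. We conclude:

**Theorem 4.4.** *A scene of $n$ bodies in $\mathbb R^d$ can be maintained in $O(\varepsilon^{-3d}\,n\log^{3d+1}(n/\varepsilon))$ space so that $(1+\varepsilon)$-approximate distance queries take $O(\log n+\varepsilon^{-3d})$ time, and insertions and deletions take $O(\varepsilon^{-5d}\log^{5d+1}(n/\varepsilon))$ time. The structure is deterministic, and all bounds are worst-case. It works both for obstacles and for weights in $[1,\lambda]$.*

## 5 Discussion

For fixed $\varepsilon$, we can approximate geodesic distances amid disjoint fat convex obstacles in $O(n\log^2n)$ time from scratch, or in $O(\log n)$ time with polylogarithmic updates. Several questions remain.

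The exponents in our update and space bounds are large. They arise because errors accumulate over a logarithmic number of layers, which forces a precision of about $\varepsilon/\log n$ in each. We do not know whether $O(\log n)$ update time and linear space are possible for fixed $\varepsilon$.

Our structures report lengths only. With nothing but membership tests, it is not clear how a path along a curved boundary should be represented. For polytopes, it would be useful to report a path in time proportional to its complexity.

Finally, Lemma 2.3 relies on the boundary of a body being as cheap as any place in the scene. This fails if some bodies are cheaper than the background, and we leave that case open.

## Appendix A: Model of Computation

We use a real RAM with square roots and the constant-time operations customary for compressed quadtrees [15, Chapter 2]. These are the floor function, $\lfloor\log_2x\rfloor$, and finding the smallest cell that contains two given points of the same orthant. They let us compare points and cells in Z-order, the depth-first order of the infinite quadtree, with the $2^d$ orthants taken in a fixed order.

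Membership tests take constant time for balls, ellipsoids and polytopes with $O(1)$ facets. If a test takes time $t$ instead, all running times grow by at most a factor $t$.

## Appendix B: Geodesic Nearest Neighbors

We add a dynamic set of $m$ point sites. We assume that sites and query points lie in $[0,1)^d$, and outside the bodies if these are obstacles.

**Corollary B.1.** *Alongside the structure of Theorem 4.4, sites can be inserted and deleted in $O(\log m)$ time, and a $(1+\varepsilon)$-approximate nearest site to a query point can be found in $O(\varepsilon^{-d}\log(n+m)+\varepsilon^{-4d})$ time.*

**Proof.** Store the sites in a balanced search tree in Z-order. Also store them in the structure of [10], which supports updates and $2$-approximate Euclidean nearest neighbor queries in $O(\log m)$ time. Neither structure depends on the bodies.

Let $D$ be the metric of the scene. Given $q$, let $r$ be the Euclidean distance to the approximate neighbor; we may assume $r>0$. A site $s^*$ nearest under $D$ satisfies $r/2\le D(q,s^*)\le\lambda r$.

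Cover the closed ball of radius $\lambda r$ around $q$ by $O(\varepsilon^{-d})$ cells of diameter at most $\varepsilon r/(8\lambda)$. Each cell is an interval in Z-order, so we can pick one site from it, if it has any, in $O(\log m)$ time. The site $s$ picked from the cell of $s^*$ satisfies
$$D(q,s)\le D(q,s^*)+\varepsilon r/8\le(1+\varepsilon/4)\,D(q,s^*).$$
We query the distance from $q$ to every picked site, using Theorem 4.4 with parameter $\varepsilon/4$, and return the site with the smallest estimate. Its distance is at most $(1+\varepsilon/4)^2D(q,s^*)\le(1+\varepsilon)D(q,s^*)$. ∎
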